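\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\medskip}

\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\large\bf Branching rules and invariants for all finite dimensional irreducible
representations of the Lie superalgebra $gl(m|n)$}\\
~~\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the restriction to $gl(m|n)$ of every finite dimensional irreducible
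$gl(m|n+1)$-module: its maximal weight vectors, indecomposable summands, socle and
composition multiplicities. On each summand we evaluate the invariants associated with
reduced Wigner coefficients and reduced matrix elements, including their nilpotent parts,
with no assumption on the characteristic roots. As an application we classify the modules
that have a Gelfand-Tsetlin basis for the standard chain of subalgebras.
\end{abstract}

\section{Introduction}

Since the work of Kac \cite{Kac1977,Kac1978}, the finite dimensional irreducible
representations of $gl(m|n)$ have been divided into typical and atypical ones. The atypical
representations admit non-split extensions, and their characters were found only much later,
by Serganova \cite{Ser1996} and by Brundan \cite{Bru2003}. Brundan and Stroppel \cite{BS4}
then described the whole category in terms of diagrams. Reducible but indecomposable
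representations also matter in physics, for instance in superspin chains \cite{EFS2005} and
in logarithmic conformal field theory \cite{SS2006}.

For the Lie algebra $gl(n)$, the route to explicit bases and matrix elements runs through
the branching rule \cite{GT1950}. For $gl(m|n)$ this route has been followed for particular
families of modules. Palev treated $gl(m|1)$ and the essentially typical modules
\cite{Palev1989a,Palev1989b}. Covariant tensor modules were treated by Stoilova and Van der
Jeugt \cite{SV2010}, by Molev \cite{Molev2011}, and by Clark, Peng and Thamrongpairoj
\cite{CPT}. Futorny, Serganova and Zhang \cite{FSZ} extended the essentially typical and
covariant constructions to infinite dimensional modules. The branching rules for unitary
modules are given in \cite{GIW2014,WGI2015} and, more recently, by Gould and Zhang
\cite{GZ2024}. In all of these finite dimensional families the restriction is completely
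reducible. Futorny, Li and Zhang \cite{FLZ2026} note that not every irreducible module is
tame, meaning that it has a Gelfand-Tsetlin eigenbasis, and list the covariant and
essentially typical modules as the known tame families.

A second line of work uses the characteristic identities of Green \cite{Green1971} and of
Jarvis and Green \cite{JG1979}. Our starting point is the paper of Gould, Isaac and Werry
\cite{GIW2013}. They proved that a $gl(m|n)$-maximal weight vector in an irreducible
$gl(m|n+1)$-module $V(\tL)$ is determined up to a scalar by its weight $\Lambda$, and that
\begin{equation}
\tL_i\geq\Lambda_i\geq\tL_i-1\quad(1\leq i\leq m),\qquad
\tL_\mu\geq\Lambda_\mu\geq\tL_{\mu+1}\quad(1\leq\mu\leq n).
\label{between}
\end{equation}
These conditions are necessary but not sufficient. They also computed the eigenvalues, on
irreducible $gl(m|n)$-submodules, of invariants $c_r,\bar c_r,\gamma_r,\bar\gamma_r$ which
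govern reduced Wigner coefficients and reduced matrix elements (see also \cite{WIG2017}).
That computation assumes distinct characteristic roots and appeals to Zariski density for
the remaining weights. It does not say which submodules occur, or how the invariants act
when the restriction is not completely reducible.

We solve the following three problems for every finite dimensional irreducible $V(\tL)$,
whatever its degree of atypicality.
\begin{enumerate}
\item {\em The exact branching rule.} A dominant weight satisfying (\ref{between}) belongs
to a maximal weight vector if and only if it satisfies one further condition,
(\ref{adm}) below, for each atypical root of $\tL$. The restriction is a multiplicity free
sum of indecomposable modules with irreducible socles, and every non-zero composition
multiplicity is an explicit power of $2$.
\item {\em The invariants as operators.} The endomorphism algebra of each summand has the
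form $\CC[\eta_1,\ldots,\eta_k]/(\eta_1^2,\ldots,\eta_k^2)$ and is generated by Casimir
invariants. We give closed formulae in this algebra for the four families of invariants
above. The formulae of \cite{GIW2013} are their scalar parts.
\item {\em Gelfand-Tsetlin bases.} We give necessary and sufficient conditions on $\tL$ for
the restriction to be completely reducible, and for $V(\tL)$ to be tame.
\end{enumerate}

The main external input is Brundan's formula for the composition factors of Kac modules.
The new observation is that, once the two central characters are fixed, the conditions
(\ref{between}) are encoded by a single crossingless matching. We find it by superposing
two perfect matchings of a graph, a device familiar from dimer models and from
Temperley-Lieb immanants \cite{RS2005}. The calculus of gluing crossingless matchings to cap
diagrams is due to Brundan and Stroppel \cite{BS2,BS4}, who obtained powers of $2$ and
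irreducible socles for their projective functors. Restriction changes the algebra and is not
presented as such a functor, so we prove what we need directly. The deformation argument in
the appendices is of the kind used in category $\cO$ \cite{Soe1990}. For $GL(n)$ in positive
characteristic, the analogous question of complete reducibility was answered by Brundan,
Kleshchev and Suprunenko \cite{BKS1998}.

Section \ref{pp} fixes notation and states the results we quote. Section \ref{ci} defines
the invariants for arbitrary characteristic roots and relates them to the centre. Section
\ref{sd} contains the combinatorics, and Section \ref{br} proves the branching rule, Theorem
\ref{ThmBR}. The invariants are evaluated in Theorem \ref{ThmINV} of Section \ref{inv}, and
tame modules are classified in Theorem \ref{ThmGT} of Section \ref{gt}. Two results on the
action of the centre are proved in Appendices A and B.

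\section{Preliminaries}\label{pp}

Let $m\geq1$ and $n\geq0$, and put $L=gl(m|n)\subset\hat L=gl(m|n+1)$. As in
\cite{JG1979,GIW2013}, the indices $i,j$ are even, the indices $\mu,\nu$ are odd, and
$p,q,r$ may be of either parity, written $(p)$. The last index $m+n+1$ of $\hat L$ is
abbreviated to $+$. The generators satisfy
$$
[E_{pq},E_{rs}]=\delta_{qr}E_{ps}-(-1)^{((p)+(q))((r)+(s))}\delta_{ps}E_{rq}.
$$
The element $d=\sum_iE_{ii}$ defines the gradation $L=L_-\oplus L_0\oplus L_+$, where
$L_0=gl(m)\oplus gl(n)$, and likewise for $\hat L$. We have $\hat L_\pm=L_\pm\oplus K_\pm$,
where $K_+$ is spanned by the $E_{i+}$ and $K_-$ by the $E_{+i}$. The definitions below are
given for $L$ and are used for $\hat L$ as well. Weights of $\hat L$ carry a tilde.

All modules are finite dimensional weight modules. A weight
$\Lambda=\sum_i\Lambda_i\varepsilon_i+\sum_\mu\Lambda_\mu\delta_\mu$ is {\em dominant} if it
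is the highest weight of a finite dimensional irreducible $L_0$-module $V_0(\Lambda)$, and
{\em integral} if its labels are integers. Its {\em degree} is $d(\Lambda)=\sum_i\Lambda_i$.
We use the shifted labels
$$
x_i=\Lambda_i+m+1-i,\qquad y_\mu=\mu-\Lambda_\mu,
$$
for which $(\Lambda+\rho,\varepsilon_i-\delta_\mu)=x_i-y_\mu$, with $\rho$ the graded
half-sum of positive roots. A dominant integral weight is the same thing as a pair of sets
of integers
$$
X=\{x_1>\cdots>x_m\},\qquad Y=\{y_1<\cdots<y_n\}.
$$
We grade a module with integral weights by the parity of the eigenvalues of $d$. This is
compatible with restriction and with all homomorphisms, so parity needs no further mention.

The Kac module $K(\Lambda)=U(L)\otimes_{U(L_0\oplus L_+)}V_0(\Lambda)$ has a unique
irreducible quotient $V(\Lambda)$. Its other composition factors have highest weights of
smaller degree. We write $P(\Lambda)$ for the projective cover of $V(\Lambda)$. It is a
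direct summand of the projective module $U(L)\otimes_{U(L_0)}V_0(\Lambda)$. The
anti-automorphism $E_{pq}\mapsto E_{qp}$ of $U(L)$ gives a duality $N\mapsto N^\vee$ which
fixes each irreducible module and commutes with restriction from $\hat L$ to $L$.

The {\em weight diagram} of a dominant integral $\Lambda$ labels an integer $c$ by
$$
\times\ \mbox{ if }c\in X\cap Y,\qquad >\ \mbox{ if }c\in X\setminus Y,\qquad
<\ \mbox{ if }c\in Y\setminus X,\qquad \circ\ \mbox{ otherwise}.
$$
The {\em core} of $\Lambda$ is the pair $(X\setminus Y,Y\setminus X)$. Positions labelled
$\times$ or $\circ$ are called {\em free}. Read each $\times$ as an opening bracket and each
$\circ$ as a closing bracket. Every $\times$ is then paired with a $\circ$ on its right, and
these pairs are the {\em caps} of $\Lambda$. Caps do not cross, and no unpaired free position
lies between the ends of a cap. Let $\cS(\Lambda)$ be the set of weights obtained from
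$\Lambda$ by exchanging the two end labels on any subset of its caps.

We quote four results.
\begin{enumerate}
\item[(F1)] \cite{Kac1978} $K(\Lambda)$ is irreducible if and only if $x_i\neq y_\mu$ for all
$i,\mu$. Let $\Omega_+=\prod E_{i\mu}$ and $\Omega_-=\prod E_{\mu i}$, each in a fixed order.
Then $\Omega_+\Omega_-$ acts on the highest weight vector of $K(\Lambda)$ as
$C\prod_{i,\mu}(x_i-y_\mu)$, where $C\neq0$ is independent of $\Lambda$.
\item[(F2)] \cite{Musson2012,Stem1985} The centre $Z$ of $U(L)$ is generated by elements
$p_1,p_2,\ldots$ whose eigenvalues on a module of highest weight $\Lambda$ are
$\chi_\Lambda(p_j)=\sum_ix_i^j-\sum_\mu y_\mu^j$. An element of $Z$ is determined by its
eigenvalues on highest weight modules.
\item[(F3)] (\cite{Bru2003}, in the form given in \cite{MS2011}) For dominant integral
weights, $[K(\Lambda'):V(\Lambda)]$ is $1$ if $\Lambda'\in\cS(\Lambda)$ and is $0$ otherwise.
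\item[(F4)] \cite{Zou1996,Bru2003} For dominant integral $\Lambda$, the module $P(\Lambda)$
has a filtration whose factors are the $K(\Lambda')$ with $\Lambda'\in\cS(\Lambda)$, each
occurring once.
\end{enumerate}

The characters of Kac modules are linearly independent. So are those of the $P(\Lambda)$, by
(F4), since $\Lambda$ is the unique element of least degree in $\cS(\Lambda)$.

By (F2), the central series
\begin{equation}
D(z)=z^{m-n}\exp\Big(-\sum_{j\geq1}\frac{p_j}{jz^j}\Big)
\quad\mbox{has eigenvalue}\quad
D_\Lambda(z)=\frac{\prod_i(z-x_i)}{\prod_\mu(z-y_\mu)}.
\label{Ddef}
\end{equation}
Hence two dominant integral weights have the same central character exactly when they have
the same core. For a core $\kappa$ we write $N_\kappa$ for the corresponding generalised
eigenspace of $Z$ in a module $N$. The functor $N\mapsto N_\kappa$ is exact.

Write $\Lambda\prec\tL$ if $\Lambda$ is dominant and satisfies (\ref{between}), the
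differences being integers. In shifted labels, (\ref{between}) reads
\begin{equation}
x_i\in\{\tilde x_i,\tilde x_i-1\},\qquad \tilde y_\mu\leq y_\mu<\tilde y_{\mu+1}.
\label{between2}
\end{equation}
We say that $\tilde x_i$ is {\em lowered} if $x_i=\tilde x_i-1$. The factors in the next
lemma are well known \cite{GIW2014,GZ2024}. The filtration need not split.

\begin{lemma}\label{KacRes}
As an $L$-module, $K(\tL)$ has a filtration with factors $K(\Lambda)$, $\Lambda\prec\tL$,
each occurring once, and
$K(\tL)/L_-K(\tL)\cong\bigoplus_{\Lambda\prec\tL}V_0(\Lambda)$ as an $L_0$-module. The
restriction of $P(\tL)$ to $L$ is projective.
\end{lemma}
\begin{pf}
The subspace $W=U(K_-)\otimes V_0(\tL)$ of $K(\tL)$ is stable under $L_0\oplus L_+$, because
$[E_{i\mu},E_{+j}]=\delta_{ij}E_{+\mu}$ commutes with $K_-$ and lies in $\hat L_0$. By the PBW
theorem, $K(\tL)\cong U(L)\otimes_{U(L_0\oplus L_+)}W$. Pieri's rule for $gl(m)$ and the
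branching rule for $gl(n+1)\supset gl(n)$ give $W\cong\bigoplus_{\Lambda\prec\tL}V_0(\Lambda)$
over $L_0$. Filtering $W$ by degree proves the first sentence. The PBW theorem also shows that
$U(\hat L)\otimes_{U(\hat L_0)}V_0(\tL)$ is induced, as an $L$-module, from its $L_0$-submodule
$U(K_-)U(K_+)\otimes V_0(\tL)$. It is therefore projective over $L$, and so is its summand
$P(\tL)$.
\end{pf}

{\bf Remark:}
\begin{enumerate}
\item[] Call a dominant $\tL$ {\em generic} if $\tilde x_1-\tilde y_1\notin\ZZ$. Then all the
Kac modules in Lemma \ref{KacRes} are irreducible, and the factors have distinct central
characters. Thus $V(\tL)=\bigoplus_{\Lambda\prec\tL}V(\Lambda)$, and the same holds at each
later step of the chain. If $\tL$ is not generic, it becomes integral after tensoring with a
one dimensional module of weight $\zeta(\sum_i\varepsilon_i-\sum_\mu\delta_\mu)$. This only
translates all shifted labels by $\zeta$. We therefore take all weights to be integral unless
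we say otherwise.
\end{enumerate}

\section{Characteristic identities and resolvents}\label{ci}

The characteristic matrices of $\hat L$ are
$$
\cB^p_{\ q}=(-1)^{(p)}E_{pq},\qquad\bar{\cB}_p^{\ q}=-(-1)^{(p)(q)}E_{qp}.
$$
Deleting the last row and column gives the matrices $\cA$ and $\bar{\cA}$ of $L$. On $V(\tL)$
one has $\prod_r(\cB-\beta_r)=0=\prod_r(\bar{\cB}-\bar\beta_r)$, and on $V(\Lambda)$ there are
similar identities for $\cA,\bar{\cA}$ with roots $\alpha_r,\bar\alpha_r$
\cite{JG1979,GIW2013}. The roots are
\begin{align*}
\beta_i&=\tilde x_i-n-2,&\beta_\mu&=\tilde y_\mu-n-1,&
\bar\beta_i&=m-\tilde x_i,&\bar\beta_\mu&=m+1-\tilde y_\mu,\\
\alpha_i&=x_i-n-1,&\alpha_\mu&=y_\mu-n,&
\bar\alpha_i&=m-x_i,&\bar\alpha_\mu&=m+1-y_\mu.
\end{align*}

The invariants of \cite{GIW2013} are built from interpolation polynomials in these matrices,
which are undefined when two roots coincide. We use resolvents instead. Put
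$\psi^p=(-1)^{(p)}E_{p+}$ and $\phi_p=(-1)^{(p)}E_{+p}$, and define
\begin{align*}
\tau(u)&=\big((u-\cB)^{-1}\big)^+_{\ +},&
\gamma(u)&=\sum_{p,q\leq m+n}E_{+p}\big((u-\cA)^{-1}\big)^p_{\ q}\,\psi^q,\\
\bar\tau(u)&=\big((u-\bar{\cB})^{-1}\big)_+^{\ +},&
\bar\gamma(u)&=\sum_{p,q\leq m+n}\psi^p\big((u-\bar{\cA})^{-1}\big)_p^{\ q}\,\phi_q .
\end{align*}
On any $\hat L$-module these are rational functions of $u$ with operator values. Taking a
residue replaces the resolvent by the projection onto a generalised eigenspace. For generic
$\tL$, the invariants $c_r,\bar c_r,\gamma_r,\bar\gamma_r$ of \cite{GIW2013} act on
$V(\Lambda)\subseteq V(\tL)$ as the residues of $\tau,\bar\tau,\gamma,\bar\gamma$ at
$$
\beta_r,\qquad\bar\beta_r,\qquad\alpha_r+(-1)^{(r)},\qquad\bar\alpha_r+(-1)^{(r)}
$$
respectively. For arbitrary $\tL$ we take the residues as the definition, so that coinciding
roots give a single invariant. Block inversion of $u-\cB$ and $u-\bar{\cB}$ gives
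\begin{equation}
\gamma(u)=\tau(u)^{-1}-u-E_{++},\qquad\bar\gamma(u)=u-E_{++}-\bar\tau(u)^{-1}.
\label{schur}
\end{equation}

The following identity is a form of the factorisation of the quantum Berezinian
\cite{Naz1991,Gow2005}. We deduce it from the generic case of \cite{GIW2013}.

\begin{prop}\label{PropBer}
Put $z=u+n+1$ and $\bar z=m-u$. On every $V(\tL)$ we have, as series in $u^{-1}$,
$$
\tau(u)=D_{\tL}(z)\,D(z)^{-1},\qquad\bar\tau(u)=-D_{\tL}(\bar z+1)\,D(\bar z)^{-1},
$$
where $D$ is the central series of $L$.
\end{prop}
\begin{pf}
First let $\tL$ be generic and $\Lambda\prec\tL$. Let $I$ consist of the odd indices of $L$
and those $i$ for which $\tilde x_i$ is lowered. Theorem 3 of \cite{GIW2013} states that on
$V(\Lambda)$
$$
c_r=\prod_{q\in I}\big(\beta_r-\alpha_q-(-1)^{(q)}\big)
\prod_{q\in I\cup\{+\},\,q\neq r}(\beta_r-\beta_q)^{-1}\qquad(r\in I\cup\{+\}),
$$
and that the other $c_r$ vanish. It gives the same formula for $\bar c_r$, with barred roots
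and with the even indices of $I$ replaced by the complementary ones. Summing partial fractions,
$$
\tau(u)=\sum_r\frac{c_r}{u-\beta_r}
=\frac{\prod_{q\in I}(u-\alpha_q-(-1)^{(q)})}{\prod_{q\in I\cup\{+\}}(u-\beta_q)}.
$$
An even index $i\in I$ contributes $(z-\tilde x_i)/(z-x_i)$, and this ratio is $1$ for
$i\notin I$. The odd indices contribute $\prod(z-y_\mu)/\prod(z-\tilde y_\mu)$. This proves the
first formula. For $\bar\tau$ the corresponding contributions are
$(\bar z+1-\tilde x_i)/(\bar z-x_i)$ and $-\prod(\bar z-y_\mu)/\prod(\bar z+1-\tilde y_\mu)$.

Now let $\tL$ be integral and put $\omega=\sum_i\varepsilon_i$. The modules $K(\tL+t\omega)$,
$t\in\CC$, can be realised on one vector space, with generators depending polynomially on $t$.
Each coefficient of the two formulae is then a polynomial identity in $t$. It holds for
$t\notin\ZZ$, hence on $K(\tL)$, and hence on the quotient $V(\tL)$.
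\end{pf}

It remains to find the $L$-module structure of $V(\tL)$ and the action of $Z$ on it.

\section{Strand diagrams}\label{sd}

Draw two rows of vertices. For each $c\in\ZZ$ place an {\em upper} vertex $\hat c$ at $(c,1)$
and a {\em lower} vertex $c$ at $(c+\frac12,0)$. Join $\hat c$ to the lower vertices $c-1$ and
$c$. The result is an infinite zigzag path $\Gamma$.

Write the weight diagram of $\tL$ on the upper row and that of $\Lambda$ on the lower row. Call
a vertex {\em black} if it lies in the set $\tilde X$ or $X$ of its row, and {\em white} if it
does not lie in the set $\tilde Y$ or $Y$ of its row. Thus $\times$ is black only, $\circ$ is
white only, $>$ has both colours and $<$ has neither. A {\em black matching} is a set of edges
of $\Gamma$ which covers each black vertex exactly once and covers no other vertex. White
matchings are defined in the same way.

\begin{lemma}\label{match}
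We have $\Lambda\prec\tL$ if and only if there exist both a black and a white matching. They
are then unique. The black matching joins $\tilde x_i$ to $x_i$. With $y_0=-\infty$ and
$y_{n+1}=+\infty$, the white matching joins $\hat c$ to $c$ for $y_{\mu-1}<c<\tilde y_\mu$, and
to $c-1$ for $\tilde y_\mu<c\leq y_\mu$.
\end{lemma}
\begin{pf}
Disjoint edges of $\Gamma$ preserve the order of the two rows, so a black matching must join
$\tilde x_i$ to $x_i$. This is possible exactly when the first condition in (\ref{between2})
holds.

There are $n+1$ upper and $n$ lower vertices which are not white. Deleting them cuts $\Gamma$
into two half-infinite paths and $2n$ finite, possibly empty, paths. A half-infinite path has a
unique perfect matching. A finite path has one, necessarily unique, exactly when it has an even
number of vertices, that is, when the deleted vertices at its two ends lie in different rows.
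So a white matching exists exactly when the deleted vertices occur along $\Gamma$ in the order
$\tilde y_1,y_1,\tilde y_2,\ldots,y_n,\tilde y_{n+1}$. This is the second condition in
(\ref{between2}), and the matching is then the one stated.
\end{pf}

Suppose that $\Lambda\prec\tL$ and superpose the two matchings. Each edge is used $0$, $1$ or
$2$ times. The edges used once form disjoint finite paths, which we call {\em strands}. The
colours of the edges alternate along a strand, and the ends of the strands are exactly the free
vertices. A strand is an {\em upper arc} or a {\em lower arc} if both its ends lie in the upper
or the lower row, and a {\em line} otherwise. We call the collection of strands the {\em strand
diagram} $T$.

The strands are disjoint intervals of $\Gamma$. So each arc joins neighbouring free vertices of
its row, the lines preserve order, and $T$ can be redrawn without crossings in the strip between
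the rows. There are finitely many arcs.

A {\em labelling} of a row assigns $\times$ or $\circ$ to each of its free vertices, with
finitely many $\times$. A pair of labellings of the two rows is {\em consistent} with $T$ if the
ends of each line have equal labels and the ends of each arc have different labels. In a
consistent pair, the number of upper crosses minus the number of lower crosses equals the number
of upper arcs minus the number of lower arcs. Hence if one labelling has the right number of
crosses to be the diagram of a weight of its algebra, so does the other.

\begin{lemma}\label{consistent}
The diagram $T$ depends only on the cores of $\tL$ and $\Lambda$. For any weights $\tL'$ and
$\Lambda'$ with these cores, $\Lambda'\prec\tL'$ if and only if the pair is consistent with $T$.
\end{lemma}
\begin{pf}
The multiplicities of the two edges at a vertex add up to the number of colours of that vertex,
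which depends only on the cores. Far to the left, the edge from $\hat c$ to $c$ has multiplicity
$1$ by Lemma \ref{match}. So the cores determine all multiplicities.

If $\Lambda'\prec\tL'$, the two matchings of this pair therefore superpose to $T$. A line has an
odd number of edges and an arc has an even number. As the colours alternate, the pair is
consistent. Conversely, given a consistent pair, we can colour the edges of each strand
alternately so that both end edges agree with their end vertices. Adding the edges of
multiplicity $2$ to both colours gives a black and a white matching.
\end{pf}

Call an upper labelling {\em positive} for $T$ if every upper arc has $\times$ at its left end.
To express this in terms of weights, put
$$
h_i=\#\{j\ |\ i<j\leq m,\ \tL_j=\tL_i\}.
$$
We call $\Lambda$ {\em admissible} for $\tL$ if $\Lambda\prec\tL$ and, for all $1\leq i\leq m$
and $1\leq\mu\leq n+1$,
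\begin{equation}
\tilde x_i=\tilde y_\mu\ \mbox{ and }\ \Lambda_i=\tL_i-1
\quad\Longrightarrow\quad
\mu\geq2\ \mbox{ and }\ \Lambda_{\mu-1}\leq\tL_\mu+h_i.
\label{adm}
\end{equation}
Here $\Lambda_{\mu-1}$ is an odd label, and $\tilde x_i=\tilde y_\mu$ says that
$\varepsilon_i-\delta_\mu$ is an atypical root of $\tL$.

\begin{lemma}\label{admlemma}
A weight $\Lambda\prec\tL$ is admissible if and only if $\tL$ is positive for the strand diagram
of the pair.
\end{lemma}
\begin{pf}
Positivity fails exactly when some strand leaves an upper $\times$ towards the left and ends in
the upper row. Consider an upper $\times$ at $b=\tilde x_i=\tilde y_\mu$. Its strand starts with
a black edge, which points left exactly when $\tilde x_i$ is lowered. Assume that it is.

The largest integer below $b$ and outside $\tilde X$ is $a=b-h_i-1$. Since $\Lambda$ is dominant,
all of $a+1,\ldots,b$ are lowered. So there are black edges from $\hat c$ to $c-1$ for
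$a<c\leq b$. By Lemma \ref{match} there are white edges from $\hat c$ to $c$ for
$y_{\mu-1}<c<b$. The strand therefore runs through $\hat b,\ b-1,\ \widehat{b-1},\ b-2,\ldots$
until it meets either the lower vertex $y_{\mu-1}$ or the upper vertex $\hat a$, where it stops.
It ends in the lower row if and only if $\mu\geq2$ and $y_{\mu-1}\geq a$. The last inequality is
$\Lambda_{\mu-1}\leq\tL_\mu+h_i$.
\end{pf}

Suppose that $\tL$ is positive for $T$, and let $(a_1,b_1),\ldots,(a_k,b_k)$, with $a_s<b_s$, be
the ends of the lower arcs. For $S\subseteq\{1,\ldots,k\}$ define $\Lambda^S$ as follows. Copy
the labels of $\tL$ along the lines, and put the $\times$ of the $s$-th lower arc at $b_s$ if
$s\in S$ and at $a_s$ otherwise. By Lemmas \ref{consistent} and \ref{admlemma}, these $2^k$
weights are all the weights $\Lambda'\prec\tL$ with the given core, and all are admissible. We
call $\Lambda^\emptyset$ a {\em minimal} admissible weight. It is the one of least degree.

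We next glue caps to $T$, following \cite{BS2}. Let $\Lambda$ be any weight with the lower core
of $T$. Draw its caps beneath the lower row, and draw a ray downwards from each unpaired free
vertex. Together with $T$ this gives a system of disjoint curves. Let $\ell(\Lambda)$ be the
number of closed curves. If some curve contains two rays, we say that $\Lambda^\uparrow$ is
undefined. Otherwise let $\Lambda^\uparrow$ be the upper labelling which has $\times$ at the left
end of each curve joining two upper vertices, and $\circ$ at all other free vertices. Exchanging
the roles of the rows defines $\ell(\tL)$ and $\tL^\downarrow$.

\begin{lemma}\label{glue}
When defined, $\Lambda^\uparrow$ is a weight of $\hat L$, and its caps are given by the curves
joining two upper vertices. For every $\tL'$ with the upper core of $T$,
$$
\#\{\Lambda'\in\cS(\Lambda)\ |\ \Lambda'\prec\tL'\}=
\begin{cases}
2^{\ell(\Lambda)}&\mbox{if $\Lambda^\uparrow$ is defined and $\tL'\in\cS(\Lambda^\uparrow)$},\\
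0&\mbox{otherwise}.
\end{cases}
$$
The same statements hold with the rows exchanged.
\end{lemma}
\begin{pf}
By Lemma \ref{consistent} we are counting the extensions of $\tL'$ to a labelling of both rows in
which the label is constant along lines, changes along arcs and caps, and is $\circ$ at the top of
each ray. The curves can be treated separately, and they are of four kinds.
\begin{enumerate}
\item A closed curve has equally many arcs and caps. It has two labellings.
\item A curve with two rays has one more arc than it has caps. It has no labelling.
\item A curve with one ray and one upper end has one line and equally many arcs and caps. It has
one labelling if the upper end is $\circ$, and none otherwise.
\item A curve with two upper ends is an upper arc, or has two lines and one more cap than it has
arcs. It has one labelling if its ends have different labels, and none otherwise.
\end{enumerate}
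Suppose that the second kind does not occur. Curves of the fourth kind do not cross. A curve
starting between the ends of one of them is confined to a bounded region, so it contains no ray
and is also of the fourth kind. Hence these curves give the bracket pairing of
$\Lambda^\uparrow$. The conditions in 3 and 4 then say that $\tL'\in\cS(\Lambda^\uparrow)$.
Finally, $\Lambda^\uparrow$ is itself consistent with some element of $\cS(\Lambda)$, so it has
the right number of crosses. The argument is symmetric in the two rows.
\end{pf}

\begin{lemma}\label{updown}
Every weight of the form $\Lambda^\uparrow$ is positive for $T$. Conversely, if $\tL$ is positive
for $T$, then $(\Lambda^\emptyset)^\uparrow=\tL$, $\ell(\Lambda^\emptyset)=k$ and
$\tL^\downarrow=\Lambda^\emptyset$.
\end{lemma}
\begin{pf}
An upper arc is a curve joining two upper vertices, which proves the first statement. For the
second, note that neighbouring free vertices labelled $\times\,\circ$ always form a cap, and that
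deleting them does not change the other caps. So the upper arcs are caps of $\tL$ and the lower
arcs are caps of $\Lambda^\emptyset$. After these are deleted, the lines identify the two labelled
rows, and hence identify the remaining caps. On gluing the caps of $\Lambda^\emptyset$ to $T$,
the $k$ lower arcs close up, and the other curves without rays give exactly the caps of $\tL$.
No curve has two rays. The same argument applies with the rows exchanged.
\end{pf}

\section{Branching rules for $gl(m|n+1)\supset gl(m|n)$}\label{br}

We begin with the composition factors.

\begin{prop}\label{mult}
Let $T$ be a strand diagram with lower core $\kappa$. Let $\tL$ and $\Lambda$ be any weights with
the upper and lower cores of $T$. Then the multiplicity of $V(\Lambda)$ in the restriction of
$V(\tL)$ is $2^{\ell(\Lambda)}$ if $\Lambda^\uparrow=\tL$, and is $0$ otherwise. In particular,
$V(\tL)_\kappa\neq0$ if and only if $\tL$ is positive for $T$.
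\end{prop}
\begin{pf}
Fix $\Lambda$. For an $\hat L$-module $N$ whose composition factors have the upper core of $T$, put
$$
f(N)=[N|_L:V(\Lambda)]-2^{\ell(\Lambda)}[N:V(\Lambda^\uparrow)],
$$
omitting the second term if $\Lambda^\uparrow$ is undefined. This function is additive on exact
sequences. By Lemma \ref{KacRes} and (F3), the first term of $f(K(\tL'))$ is the number counted in
Lemma \ref{glue}. That lemma and (F3) for $\hat L$ give $f(K(\tL'))=0$ for all $\tL'$.

All weights of $V(\tL')$ have degree at most $d(\tL')$. So both terms of $f(V(\tL'))$ vanish when
$d(\tL')$ is sufficiently negative. The composition factors of $K(\tL')$ other than $V(\tL')$ have
highest weights of smaller degree, so induction on the degree gives $f(V(\tL'))=0$ for all $\tL'$.
The last assertion follows from Lemma \ref{updown}.
\end{pf}

We can now prove the branching rule.

\begin{thm}\label{ThmBR}
Let $\tL$ be any dominant integral weight of $gl(m|n+1)$.
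\begin{enumerate}
\item[(i)] $V(\tL)$ contains a $gl(m|n)$-maximal weight vector of weight $\Lambda$ if and only if
$\Lambda$ is admissible, that is, dominant integral and subject to (\ref{between}) and
(\ref{adm}). The vector is unique up to a scalar.
\item[(ii)] As a $gl(m|n)$-module,
$$
V(\tL)=\bigoplus_{\Lambda\ \mathrm{minimal\ admissible}}M(\Lambda).
$$
The summands have distinct generalised central characters. Each $M(\Lambda)$ is indecomposable,
is isomorphic to $M(\Lambda)^\vee$, and has head and socle isomorphic to $V(\Lambda)$.
\item[(iii)] Let $T$ be the strand diagram of $(\tL,\Lambda)$, with $k$ lower arcs. The
composition factors of $M(\Lambda)$ are the $V(\Lambda')$ such that $\Lambda'$ has the core of
$\Lambda$ and $(\Lambda')^\uparrow=\tL$. Their multiplicities are $2^{\ell(\Lambda')}$. In
particular $[M(\Lambda):V(\Lambda)]=2^k$, and $M(\Lambda)$ is irreducible if and only if $k=0$.
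\end{enumerate}
\end{thm}
\begin{pf}
(i) For an $L$-module $N$ put $\overline N=N/L_-N$. This is a right exact functor to completely
reducible $L_0$-modules. Since $V(\tL)\cong V(\tL)^\vee$, the subspace of $V(\tL)$ killed by $L_+$
is isomorphic to $\overline{V(\tL)}$ over $L_0$. The dimension of the space of maximal vectors of
weight $\Lambda$ is therefore the multiplicity of $V_0(\Lambda)$ in $\overline{V(\tL)}$. By Lemma
\ref{KacRes} this is at most $1$, and it is $0$ unless $\Lambda\prec\tL$. So far this is Theorem 2
of \cite{GIW2013}.

Let $\Lambda\prec\tL$ have core $\kappa$ and strand diagram $T$. If a maximal vector of weight
$\Lambda$ exists, then $V(\tL)_\kappa\neq0$. So $\Lambda$ is admissible, by Proposition \ref{mult}
and Lemma \ref{admlemma}.

Conversely, let $\Lambda$ be admissible. The module $V_0(\Lambda)$ occurs in $\overline{K(\tL)}$.
By right exactness it occurs in $\overline{V(\tL')}$ for some composition factor $V(\tL')$ of
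$K(\tL)$. By what we have just proved, $\Lambda$ is admissible for $\tL'$. Now $\tL'$ has the same
core as $\tL$, so both weights are positive for $T$ and consistent with $\Lambda$. These two
properties fix the labels at the ends of all upper arcs and all lines. Hence $\tL'=\tL$, which
proves (i).

(ii) By Lemma \ref{KacRes}, Lemma \ref{admlemma} and Proposition \ref{mult}, $V(\tL)_\kappa$ is
non-zero exactly when $\kappa$ is the core of an admissible weight. Let $\Lambda$ be the minimal
admissible weight with this core and put $M(\Lambda)=V(\tL)_\kappa$. By (F4), Lemma \ref{KacRes},
and Lemmas \ref{glue} and \ref{updown} with the rows exchanged,
$$
\ch P(\tL)_\kappa
=\sum_{\Lambda'\ \mathrm{with\ core}\ \kappa}
\#\{\tL'\in\cS(\tL)\ |\ \Lambda'\prec\tL'\}\,\ch K(\Lambda')
=2^{\ell(\tL)}\ch P(\Lambda).
$$
The module $P(\tL)_\kappa$ is projective by Lemma \ref{KacRes}, so it is a direct sum of copies of
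$P(\Lambda)$. It maps onto $M(\Lambda)$, whose head is therefore a direct sum of copies of
$V(\Lambda)$. Each copy contributes one $V_0(\Lambda)$ to $\overline{V(\tL)}$, so there is only
one. Thus $M(\Lambda)$ is indecomposable with head $V(\Lambda)$. The duality preserves composition
factors and fixes $V(\tL)$, so it fixes $M(\Lambda)$. Hence the socle is also $V(\Lambda)$.

(iii) The multiplicities are given by Proposition \ref{mult} and Lemma \ref{updown}. If
$M(\Lambda)$ is reducible, its socle lies in its radical, so $V(\Lambda)$ occurs at least twice.
Hence $M(\Lambda)$ is irreducible exactly when $2^k=1$.
\end{pf}

{\bf Remarks:}
\begin{enumerate}
\item Take $gl(2|2)\supset gl(2|1)$ and $\tL=(1,0|0,-1)$, so that $\tilde X=\tilde Y=\{1,3\}$.
Eight dominant weights satisfy (\ref{between}). Only $(1,0|0)$, $(1,0|-1)$ and $(0,0|-1)$ satisfy
(\ref{adm}). Their cores differ, and we recover the decomposition $14=3+8+3$ of $psl(2|2)$.
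\item For $\tL=(0,0|1,0)$ we have $\tilde X=\{1,2\}$ and $\tilde Y=\{0,2\}$. There are six
admissible weights, and only $(0,-1|1)$ and $(0,0|0)$ share a core. Their strand diagram has the
lower arc $(0,1)$ and the upper arc $(\hat2,\hat3)$. Thus
$$
V(\tL)=V(0,0|1)\oplus V(0,-1|0)\oplus V(-1,-1|1)\oplus V(-1,-1|0)\oplus M(0,-1|1),
$$
with dimensions $28=4+8+1+3+12$. The last summand has composition factors $V(0,-1|1)$ twice,
$V(0,0|0)$ and $V(0,-2|2)$. Note that $(0,-2|2)$ violates (\ref{between}), so the betweenness
conditions do not constrain composition factors.
\end{enumerate}

\section{Invariants and their nilpotent parts}\label{inv}

Fix a minimal admissible weight $\Lambda$, with core $\kappa$ and lower arcs
$(a_1,b_1),\ldots,(a_k,b_k)$. Put $M=M(\Lambda)$ and
$$
R_k=\CC[\eta_1,\ldots,\eta_k]/(\eta_1^2,\ldots,\eta_k^2).
$$

The module $M$ is a quotient of $K(\tL)_\kappa$, which has character $\sum_S\ch K(\Lambda^S)$.
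Lemmas \ref{deformexists} and \ref{deform} of Appendix A therefore provide elements of $Z$ which
act on $M$ as operators $\eta_1,\ldots,\eta_k$ satisfying $\eta_s^2=0$ and
\begin{equation}
p_j=\chi_\Lambda(p_j)+j\sum_{s=1}^k\big(b_s^{\,j-1}-a_s^{\,j-1}\big)\eta_s\qquad(j\geq1).
\label{pj}
\end{equation}
So the image of $Z$ in $\End_L(M)$ is a quotient of $R_k$.

To see that there are no further relations, choose a surjection $\pi:P(\Lambda)\to M$, as Theorem
\ref{ThmBR}(ii) allows. By projectivity, every homomorphism $P(\Lambda)\to M$ has the form
$\pi\theta$ with $\theta\in\End_L(P(\Lambda))$. Proposition \ref{EndP} of Appendix B shows that
$\theta$ is the action of an element of $Z$. Hence the composite
$$
Z\longrightarrow\End_L(M)\longrightarrow\Hom_L(P(\Lambda),M)
$$
is surjective, where the second map is composition with $\pi$. That map is also injective. It
follows that $Z$ maps onto $\End_L(M)$, and that this algebra has dimension
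$[M:V(\Lambda)]=2^k=\dim R_k$. Therefore $\End_L(M)\cong R_k$.

Substituting (\ref{pj}) into (\ref{Ddef}) and using $\eta_s^2=0$, we obtain
$D(z)=D_\Lambda(z)\Theta(z)^{-1}$ on $M$, where
\begin{equation}
\Theta(z)=\prod_{s=1}^k\left(1+\frac{(b_s-a_s)\,\eta_s}{(z-a_s)(z-b_s)}\right).
\label{Theta}
\end{equation}
Together with Proposition \ref{PropBer} and (\ref{schur}), this proves the following theorem.

\begin{thm}\label{ThmINV}
Let $\tL$ be any dominant integral weight and let $M(\Lambda)$ be a summand of $V(\tL)$ with $k$
lower arcs.
\begin{enumerate}
\item[(i)] $\End_L(M(\Lambda))\cong R_k$, and $Z$ maps onto this algebra by (\ref{pj}).
\item[(ii)] With $z=u+n+1$, $\bar z=m-u$ and $\Theta$ as in (\ref{Theta}), we have on $M(\Lambda)$
\begin{align*}
\tau(u)&=\prod_{i=1}^m\frac{z-\tilde x_i}{z-x_i}\cdot
\frac{\prod_{\mu=1}^n(z-y_\mu)}{\prod_{\mu=1}^{n+1}(z-\tilde y_\mu)}\cdot\Theta(z),\\
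\bar\tau(u)&=-\prod_{i=1}^m\frac{\bar z+1-\tilde x_i}{\bar z-x_i}\cdot
\frac{\prod_{\mu=1}^n(\bar z-y_\mu)}{\prod_{\mu=1}^{n+1}(\bar z+1-\tilde y_\mu)}\cdot\Theta(\bar z).
\end{align*}
The invariants $c_r,\bar c_r,\gamma_r,\bar\gamma_r$ are the residues of $\tau$, $\bar\tau$,
$\tau^{-1}$ and $-\bar\tau^{-1}$ at the points listed in Section \ref{ci}.
\end{enumerate}
\end{thm}

Let $I_2=\sum_{p,q\leq m+n}(-1)^{(q)}E_{pq}E_{qp}$ be the second order Casimir invariant of $L$.

\begin{cor}\label{Jordan}
The algebra $\End_L(V(\tL))$ is commutative and equals the image of $Z$. Its dimension is the
number of admissible weights. The largest Jordan block of $I_2$ on $M(\Lambda)$ has size $k+1$.
\end{cor}
\begin{pf}
The summands have distinct central characters, and $M(\Lambda)$ accounts for $2^k$ admissible
weights. So the first two statements follow from Theorem \ref{ThmINV}(i). The eigenvalue of $I_2$
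is $(\Lambda,\Lambda+2\rho)$, so by (F2) it differs from $p_2-(m+n+1)p_1$ by a constant. By
(\ref{pj}) its nilpotent part is $2\sum_s(b_s-a_s)\eta_s$. The $k$-th power of this is a non-zero
multiple of $\eta_1\cdots\eta_k$, and the next power is zero.
\end{pf}

{\bf Remarks:}
\begin{enumerate}
\item When $k=0$ and the relevant roots are distinct, the residues in Theorem \ref{ThmINV}(ii) are
the expressions in Theorems 3 and 4 of \cite{GIW2013}.
\item Nilpotent terms occur even for typical $\tL$ and at a simple root. Take
$gl(1|2)\supset gl(1|1)$ and $\tL=(0|1,0)$, for which the roots of $\cB$ are $-2,-2,0$. The summand
$M(-1|1)$ has the single lower arc $(0,1)$, and on it
$$
\tau(u)=\frac{u+1}{u(u+2)}+\frac{\eta_1}{u(u+2)^2},\qquad
\gamma(u)=-\frac{1+\eta_1}{u+1}+\frac{\eta_1}{(u+1)^2}.
$$
The invariant $c_r$ belonging to the root $0$ equals $\frac12+\frac14\eta_1$, which is not
diagonalisable.
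\item The Jordan blocks can be arbitrarily large. For $m=n$, take $\tilde Y=\{0,2,\ldots,2n\}$ and
$\tilde X=X=Y=\{1,3,\ldots,2n-1\}$. The strand diagram then has $k=n$ lower arcs.
\end{enumerate}

\section{Complete reducibility and Gelfand-Tsetlin bases}\label{gt}

We shall use the following consequence of admissibility twice:
\begin{equation}
\mbox{if $\Lambda$ is admissible, $b\geq\tilde y_1$ and
$\{\tilde y_1,\tilde y_1+1,\ldots,b\}\subseteq\tilde X$, then $b\in X$.}
\label{frozen}
\end{equation}
Indeed, if $b$ were lowered, dominance would force $\tilde y_1\in\tilde X$ to be lowered, and
(\ref{adm}) forbids this.

\begin{prop}\label{CR}
For a dominant integral $\tL$ the following are equivalent:
\begin{enumerate}
\item[(a)] $V(\tL)$ is completely reducible over $gl(m|n)$;
\item[(b)] $I_2$ is diagonalisable on $V(\tL)$;
\item[(c)] there are no integers $\tilde y_1\leq a<b<\tilde y_{n+1}$ with $a\notin\tilde X$ and
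$b\in\tilde X\setminus\tilde Y$.
\end{enumerate}
In this case $V(\tL)$ is the direct sum of the $V(\Lambda)$ over all admissible $\Lambda$.
\end{prop}
\begin{pf}
By Theorem \ref{ThmBR} and Corollary \ref{Jordan}, each of (a) and (b) says that no admissible
weight has a lower arc in its strand diagram. The last statement then follows from Theorem
\ref{ThmBR}.

Suppose that there is a lower arc, with right end $b=b_s$. The vertex $\hat b$ is interior to this
strand, so $b\in\tilde X\setminus\tilde Y$. For the weight $\Lambda^{\{s\}}$ we have $b\in Y$, so
$\tilde y_1<b<\tilde y_{n+1}$. For $\Lambda^\emptyset$ we have $b\notin X$. By (\ref{frozen}), some
$a$ with $\tilde y_1\leq a<b$ lies outside $\tilde X$. Thus (c) fails.

Conversely, let $a,b$ violate (c), with $a$ as large as possible for this $b$. Let
$\tilde y_\nu<b<\tilde y_{\nu+1}$. Define $\Lambda$ by lowering exactly the elements
$a+1,\ldots,b-1$ of $\tilde X$, and by setting $y_\nu=b$ and $y_\mu=\tilde y_{\mu+1}-1$ for
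$\mu\neq\nu$. Then $\Lambda\prec\tL$. If a lowered element equals $\tilde y_\mu$, then
$2\leq\mu\leq\nu$, and so $\Lambda_{\mu-1}=\tL_\mu$. Hence $\Lambda$ is admissible. The lower vertex
$b$ is a $\times$. The lower vertex $b-1$ is a $\circ$, since $b-1\notin X$ and $y_{\nu-1}\leq b-2$.
The vertex $\hat b$ has a black edge to $b$, and its white edge must go to $b-1$. So $(b-1,b)$ is a
lower arc.
\end{pf}

Now consider the chain
\begin{equation}
gl(m|n+1)\supset gl(m|n)\supset\cdots\supset gl(m|1)\supset gl(m)\supset\cdots\supset gl(1).
\label{chain}
\end{equation}
A module is {\em tame} if the centres of the enveloping algebras of all its members act
diagonalisably. Applying Proposition \ref{CR} at each step shows that $V(\tL)$ is tame if and only
if it is completely reducible over every member of the chain. Define an {\em obstruction} for $\tL$
to be a triple of integers $(a,b,c)$ with
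$$
\tilde y_1\leq a<b\leq c<\tilde y_{n+1},\qquad a\notin\tilde X,\quad b\in\tilde X,\quad
c\notin\tilde Y.
$$

\begin{thm}\label{ThmGT}
Let $\tL$ be dominant integral. Then $V(\tL)$ is tame if and only if $\tL$ has no obstruction. In
that case the joint eigenspaces of the centres are one dimensional. They are indexed by the patterns
with top row $\tL$ in which each $gl(m|j)$ row, $0\leq j\leq n$, is admissible for the row above it,
and the remaining rows form an ordinary Gelfand-Tsetlin pattern.
\end{thm}
\begin{pf}
Let $(a,b,c)$ be an obstruction. We show that $V(\tL)$ is not tame by induction on $c-b$, for all $n$
at once. The case $c=b$ is Proposition \ref{CR}. Let $c>b$. If $c-1\notin\tilde Y$, then $(a,b,c-1)$
is an obstruction and we are done. Otherwise $c-1=\tilde y_\nu$ with $2\leq\nu\leq n$. Define
$\Lambda$ by $X=\tilde X$, $y_\nu=c$, and $y_\mu=\tilde y_\mu$ for $\mu\neq\nu$. Then
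$\Lambda\prec\tL$, and $\Lambda$ is admissible because nothing is lowered. So $V(\Lambda)$ is a
subquotient of $V(\tL)$. The triple $(a,b,c-1)$ is an obstruction for $\Lambda$. By induction
$V(\Lambda)$ is not tame, and hence neither is $V(\tL)$.

Now suppose that $\tL$ has no obstruction. By Proposition \ref{CR}, $V(\tL)$ is the direct sum of the
$V(\Lambda)$ with $\Lambda$ admissible. This settles the case $n=0$. For $n\geq1$ it suffices, by
induction, to show that no admissible $\Lambda$ has an obstruction. Assume that $(a,b,c)$ is one, so
that $y_1\leq a<b\leq c<y_n$.

Since $a\notin X$, (\ref{frozen}) gives $a'\notin\tilde X$ with $\tilde y_1\leq a'\leq a$. Let
$b'\in\{b,b+1\}$ be the upper vertex joined to $b$ by the black matching, and let $c'\in\{c,c+1\}$ be
the upper vertex joined to $c$ by the white matching. Then $b'\in\tilde X$ and $c'\notin\tilde Y$,
and $c+1\leq y_n<\tilde y_{n+1}$. As $(a',b',c')$ is not an obstruction for $\tL$, we must have
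$b'>c'$. This forces $b=c=c'$ and $b'=b+1$. Since neither $(a',b,b)$ nor $(a',b+1,b+1)$ is an
obstruction, we get $b\notin\tilde X$ and $b+1\in\tilde Y$. So $\hat b$ is a $\circ$ and
$\widehat{b+1}$ is a $\times$, and they are joined by an upper arc through the lower vertex $b$. This
contradicts Lemma \ref{admlemma}.

At each step of (\ref{chain}) the summands of an irreducible module have distinct central characters.
This gives the description of the joint eigenspaces.
\end{pf}

{\bf Remarks:}
\begin{enumerate}
\item Generic modules are tame by the Remark in Section \ref{pp}. Theorem \ref{ThmGT} therefore
classifies all finite dimensional irreducible modules which are tame for (\ref{chain}).
\item An essentially typical integral weight has no element of $\tilde X$ in
$[\tilde y_1,\tilde y_{n+1}]$. For a covariant weight, every integer in
$[\tilde x_m,\tilde y_{n+1}]$ lies in $\tilde Y$. In both cases there is no obstruction, in agreement
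with \cite{Palev1989b,SV2010,Molev2011}.
\item The $gl(2|2)$-modules $V(j,0|0,-j)$, $j\geq1$, have $\tilde X=\tilde Y=\{1,j+2\}$ and are tame.
They are atypical. They are also not covariant or contravariant, even after tensoring with a one
dimensional module, because the identity matrix acts on them as zero.
\end{enumerate}

\section{Concluding remarks}

Theorem \ref{ThmBR} replaces the necessary branching conditions of \cite{GIW2013} by an exact rule,
and Theorem \ref{ThmINV} replaces the eigenvalue formulae of that paper by operator formulae valid on
the whole of every finite dimensional irreducible module. Both are read from the strand diagram. Its
upper arcs decide whether a central character occurs, and its lower arcs give the nilpotent parts of
the invariants.

It was conjectured in \cite{GIW2013} that the centraliser of $L$ in $U(\hat L)$ is generated by the
two centres. Corollary \ref{Jordan} proves the corresponding statement in every finite dimensional
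irreducible representation. We make no claim here about the enveloping algebra itself. We have also not
computed matrix elements of the generators. Natural next cases for that problem are the tame modules of
Theorem \ref{ThmGT} outside the known families, followed by the summands with $k>0$, where one expects
reduced matrix elements to take values in $R_k$.

\section*{Appendix A}

Here we obtain the action of $Z$ by deforming highest weights. Let $\cO=\CC[[t]]$, let $\KK$ be its
field of fractions, and recall that $\omega=\sum_i\varepsilon_i$. A {\em deformation} of an $L$-module
$N$ is an $(L\otimes\cO)$-module $\mathcal N$ which is free of finite rank over $\cO$, is a direct sum
of weight spaces with weights of the form $\lambda+t\omega$ with $\lambda$ integral, and satisfies
$\mathcal N/t\mathcal N\cong N$.

\begin{lemma}\label{deformexists}
The $L$-modules $K(\tL)_\kappa$ and $P(\Lambda)$ have deformations.
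\end{lemma}
\begin{pf}
An $\cO$-algebra which is finitely generated as an $\cO$-module is semiperfect, so idempotents lift to
it from any quotient algebra.

The Kac module over $\cO$ of highest weight $\tL+t\omega$ is a deformation of $K(\tL)$. The projection
of $K(\tL)$ onto $K(\tL)_\kappa$ lies in the image of $Z$. Lift it to an idempotent in the image of
$Z\otimes\cO$. The range of this idempotent is a deformation of $K(\tL)_\kappa$.

The module $J=U(L)\otimes_{U(L_0)}V_0(\Lambda)$ has a deformation $\mathcal J$, induced from
$V_0(\Lambda+t\omega)$ over $\cO$. As an $L_0$-module, $\mathcal J$ is $J\otimes\cO$ twisted by the
character $t\omega$. Frobenius reciprocity gives
$\End(\mathcal J)\cong\Hom_{L_0}(V_0(\Lambda),J)\otimes\cO$, and this maps onto $\End_L(J)$. Now lift
an idempotent whose range is $P(\Lambda)$.
\end{pf}

Let $(a_1,b_1),\ldots,(a_k,b_k)$ be distinct caps of a weight $\Lambda$, and let $\Lambda^S$ be
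obtained by exchanging the end labels of the caps indexed by $S$. This agrees with the notation of
Section \ref{sd}, since lower arcs are caps of the minimal weight. Let $N$ be a module with character
$\sum_S\ch K(\Lambda^S)$ and with a deformation $\mathcal N$.

By (F1) and (F2), the Kac modules $K(\Lambda^S+t\omega)$ over $\KK$ are absolutely irreducible and have
distinct central characters. Comparing characters, we get
$$
\KK\otimes_\cO\mathcal N=\bigoplus_SK(\Lambda^S+t\omega).
$$
Let $\pi_S$ be the projections onto these summands, and put $e_s=\sum_{S\ni s}\pi_S$.

\begin{lemma}\label{deform}
Each operator $te_s$ is the action of an element of $Z\otimes\cO$. Its reduction $\eta_s\in\End_L(N)$
lies in the image of $Z$ and satisfies $\eta_s^2=0$, and (\ref{pj}) holds on $N$.
\end{lemma}
\begin{pf}
For a polynomial $f(x)=\sum_{j\geq1}f_jx^j$ put $p_f=\sum_jf_jp_j$. Its eigenvalue on
$K(\Lambda^S+t\omega)$ is $\sum_if(x_i+t)-\sum_\mu f(y_\mu)$, in the labels of $\Lambda^S$. Adding $s$
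to $S$ moves one $x_i$ and one $y_\mu$ from $a_s$ to $b_s$. So on $\KK\otimes\mathcal N$,
\begin{equation}
p_f=\chi_{\Lambda+t\omega}(p_f)+\sum_sg_s(f)\,te_s,
\label{pf}
\end{equation}
where
$$
g_s(f)=\frac{f(b_s+t)-f(b_s)-f(a_s+t)+f(a_s)}{t}\equiv f'(b_s)-f'(a_s)\pmod t.
$$
The $2k$ points $a_s,b_s$ are distinct. We can therefore choose $k$ polynomials $f$ for which the
matrix $(g_s(f))$ is the identity modulo $t$, and so is invertible over $\cO$. Solving (\ref{pf})
expresses each $te_s$ through $Z\otimes\cO$. Reducing $(te_s)^2=t\cdot te_s$ and (\ref{pf}) modulo $t$
gives the remaining statements.
\end{pf}

\section*{Appendix B}

The structure of $\End_L(P(\Lambda))$ as an abstract algebra follows from \cite{BS4}. We need to know
that all of it comes from the centre, and we give a direct proof.

\begin{prop}\label{EndP}
For every dominant integral $\Lambda$, the map $Z\to\End_L(P(\Lambda))$ is surjective.
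\end{prop}
\begin{pf}
Put $P=P(\Lambda)$ and let $r$ be the number of caps of $\Lambda$. By (F3) and (F4),
$$
\dim\End_L(P)=[P:V(\Lambda)]=2^r.
$$
Apply Lemma \ref{deform} to a deformation $\mathcal P$ of $P$, using all $r$ caps. This gives a
homomorphism from $R_r$ to the image of $Z$ in $\End_L(P)$, and it suffices to show that it is
injective. Every non-zero ideal of $R_r$ contains $\eta_1\cdots\eta_r$. So we need only show that this
product is non-zero on $P$.

Choose $w\in\mathcal P$ of weight $\Lambda+t\omega$ whose reduction $w_0\in P$ is sent to the highest
weight vector by a surjection $P\to K(\Lambda)$. Then $\Omega_-w_0\neq0$. For $S\neq\emptyset$ we have
$d(\Lambda^S)>d(\Lambda)$, so the degree of $\Omega_-w$ is below every degree occurring in
$K(\Lambda^S+t\omega)$. Hence $\Omega_-w=\Omega_-\pi_\emptyset w$. The vector $\pi_\emptyset w$ lies in
the highest weight space of $K(\Lambda+t\omega)$, and (F1) gives
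$$
\Omega_+\Omega_-w=C\prod_{i,\mu}(x_i+t-y_\mu)\,\pi_\emptyset w
=\xi\,t^r\pi_\emptyset w=\xi\prod_{s=1}^r(t-te_s)\,w.
$$
Here $\xi$ is a unit of $\cO$, because exactly $r$ of the differences $x_i-y_\mu$ vanish. Reducing
modulo $t$,
$$
\Omega_+\Omega_-w_0=(-1)^r\xi(0)\,\eta_1\cdots\eta_r\,w_0.
$$

The module $P$ is a direct summand of a free module over the exterior algebra $U(L_+)$. This algebra is
local, so $P$ is itself free over it, and the kernel of $\Omega_+$ on $P$ is $L_+P$. The non-zero vector
$\Omega_-w_0$ has degree $d(\Lambda)-mn$, which is the least degree occurring in $P$. It therefore does
not lie in $L_+P$. Thus $\Omega_+\Omega_-w_0\neq0$, and so $\eta_1\cdots\eta_r\neq0$.
\end{pf}

\end{document}
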